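\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[FORMALITY AND MASSEY PRODUCTS IN POWERS]{FORMALITY AND MASSEY PRODUCTS\\ IN CARTESIAN POWERS OF MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All Massey products of a formal space are trivial, and the converse is known to fail even for closed simply connected manifolds. We prove that the converse holds after passing to Cartesian powers: a closed orientable manifold $M$ is formal if and only if all Massey products in all powers $M^N$ are trivial. We also determine which orders occur. Some power of $M$ has a nontrivial $k$-fold Massey product if and only if $M$ is not $A_k$-formal and $k-2$ is divisible by the greatest common divisor of the degrees of $H^*(M)$. Thus every nonformal $M$ gives a sequence of manifolds, each a retract of the next, with nontrivial Massey products of unbounded order, and one nontrivial triple product gives all orders. Similar results hold for finite complexes. As an application, we show that for each $k\geq 3$ the moment-angle manifolds of all but finitely many graph-associahedra of connected graphs have a nontrivial $k$-fold Massey product.
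\end{abstract}

\maketitle

\section{Introduction and main results}

This paper answers two questions about Massey products: to what extent they detect nonformality, and which manifolds give rise to nontrivial products of high order. Cohomology is taken with coefficients in a field $\Bbbk$ of characteristic zero. A \emph{space} is a finite connected CW complex. A \emph{manifold} is closed, connected, orientable and of positive dimension. Massey products are the ordinary ones, of order $k\geq3$, and a product is \emph{nontrivial} if it is defined and does not contain zero.

Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS} (1975) described formality as a uniform vanishing of Massey products, and Halperin and Stasheff~\cite{HS} (1979) gave a complete sequence of obstructions to it. Vanishing of the individual products is a weaker condition. Crowley and Nordstr\"om~\cite{CN} (2020) found nonformal simply connected manifolds without nontrivial Massey products. Further nonformal algebras with this property appear in~\cite{MSZ,FMM}.

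Many examples of nontrivial products come from toric topology. Baskakov~\cite{Ba} (2003) and Denham and Suciu~\cite{DS} (2007) studied triple products in moment-angle manifolds $\Z_P$, and Limonchenko~\cite{L} constructed products of higher order. Buchstaber and Limonchenko~\cite{BL,BL2} considered sequences of manifolds $M_1\subset M_2\subset\cdots$, each a retract of the next, with Massey products of growing order. They built such a sequence from a special family of flag nestohedra, and asked whether graph-associahedra provide others~\cite[Problems I--III]{BL}. Grbi\'c and Linton~\cite{GL} (2021) gave general combinatorial constructions of higher products, which apply to permutohedra and stellahedra.

We show that every nonformal manifold generates such a sequence. The precise statement uses two invariants. Let $A$ be the minimal Sullivan model of a space $X$. By Kadeishvili's theorem~\cite{Ka}, the positive degree cohomology $H^+(X)$ has an $A_\infty$-structure $(m_2,m_3,\ldots)$ with an $A_\infty$-quasi-isomorphism to $A^+$ inducing the identity. We call any such structure a \emph{minimal $A_\infty$-model} of $X$.

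\begin{defi}
A space $X$ is \emph{$A_k$-formal} if it has a minimal $A_\infty$-model with $m_3=\cdots=m_k=0$. Let $\nu(X)\in\{3,4,\ldots,\infty\}$ be the least $k$ for which $X$ is not $A_k$-formal. Let $g(X)$ be the greatest common divisor of all $p$ with $H^p(X)\neq0$.
\end{defi}

It is known that $\nu(X)=\infty$ if and only if $X$ is formal, see Lemma~\ref{infinity}. Our main result is the following.

\begin{theo}\label{main}
Let $M$ be a manifold and $k\geq3$. There is a nontrivial $k$-fold Massey product in $H^*(M^N)$ for some $N$ if and only if
$$
k\geq\nu(M)\qquad\text{and}\qquad k\equiv2\pmod{g(M)}.
$$
In particular, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $M$ is formal;
\item[(2)] no power $M^N$ has a nontrivial Massey product;
\item[(3)] the orders of nontrivial Massey products in the powers $M^N$ are bounded.
\end{itemize}
\end{theo}

For an arbitrary space we use tori $T^N$, and the congruence disappears.

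\begin{theo}\label{tori}
Let $X$ be a space and $k\geq3$. There is a nontrivial $k$-fold Massey product in $H^*(X\times X\times T^N)$ for some $N$ if and only if $k\geq\nu(X)$.
\end{theo}

The products of high order come from the next statement.

\begin{theo}\label{orders}
Let $X$ be a space and let $Y$ be a manifold such that $g=g(Y)$ divides $g(X)$. The set of orders of nontrivial Massey products in the spaces $X\times Y^N$, $N\geq0$, is either empty or a progression $\{k_0,k_0+g,k_0+2g,\ldots\}$ with $k_0\equiv2\pmod g$.
\end{theo}

For example, if $M$ has a nontrivial triple product, then both $M^N$ and $M\times T^N$ have nontrivial products of all orders $3,\ldots,k$ once $N$ is large. This applies to the Heisenberg $3$-manifold and to Baskakov's manifolds. For the polytopes in the problems of Buchstaber and Limonchenko we obtain the following.

\begin{theo}\label{graphs}
For each $k\geq3$ there is $n(k)$ with the following property. If $\Gamma$ is a connected graph with at least $n(k)$ vertices and $P_\Gamma$ is its graph-associahedron, then $H^*(\Z_{P_\Gamma})$ has nontrivial Massey products of all orders $3,\ldots,k$.
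\end{theo}

So every growing sequence of connected graphs has the property asked for in~\cite[Problems I--III]{BL}, including the sequences that give associahedra and cyclohedra.

The proof of Theorem~\ref{main} has three steps. In Section~\ref{secscalar} we turn a nontrivial matric Massey product on $X$ into a nontrivial ordinary one on $X\times Y^N$. In Section~\ref{secraise} we glue two ordinary products of order $k$ into a matric product of order $k+g$. In Section~\ref{secformal} we find a nontrivial matric product of order $\nu(X)$ on $X\times X$. The last step adapts Sullivan's characterization of formality by lifts of grading automorphisms~\cite[\S12]{Su}; see also~\cite{DH}.

The number $N$ and the degrees of our classes are very large, and we do not claim that our products are strictly defined. The following questions remain open.

\smallskip
{\bf Problem.} Does Theorem~\ref{main} hold for all finite complexes? Can $X\times X$ be replaced by $X$ in Theorem~\ref{tori}?

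\section{Basic notions}

We refer to~\cite{FHT} for rational homotopy theory, to~\cite{Ke} for $A_\infty$-algebras, and to~\cite{BP} for toric topology. In this section $A$ is a nonnegatively graded commutative differential graded algebra with $A^0=\Bbbk$, and $H=H^*(A)$. The degree of an element $a$ is denoted by $|a|$.

\begin{defi}
A \emph{complex} $F$ over $A$ consists of free right $H$-modules $F_i=V_i\otimes H$ and $H$-linear maps $\partial\colon F_i\to F_{i+1}$ of degree $1$ with $\partial^2=0$. Here the $V_i$ are finite-dimensional graded vector spaces, and the \emph{position} $i$ runs over an interval of integers bounded above. We fix homogeneous bases of the $V_i$ and call their elements \emph{cells}.

The complex is \emph{scalar} if it has one cell in each position. It is \emph{$g$-admissible} if $|v|\equiv i\pmod g$ for each cell $v$ in position $i$. Its part in the positions $a,\ldots,b$ is denoted by $F_{[a,b]}$.
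\end{defi}

Consider triangular matrices $x=(x_{ji})_{j>i}$ of $A$-linear maps $x_{ji}\colon V_i\otimes A\to V_j\otimes A$. They form a differential graded algebra under composition. If $x$ has degree $1$, then its entry from a cell $v$ to a cell $w$ lies in $A^{|v|+1-|w|}$. Hence
\begin{equation}\label{degree}
\text{the entry of $x$ from $v$ to $w$ is zero if }|w|>|v|+1.
\end{equation}
The \emph{curvature} $\kappa=\kappa(x)=dx+x^2$ is the square of the operator $d+x$ on $\bigoplus V_i\otimes A$. It satisfies the Bianchi identity
\begin{equation}\label{bianchi}
d\kappa=\kappa x-x\kappa.
\end{equation}

\begin{defi}
Let $m\geq2$. An \emph{$m$-lifting} of $F$ is a triangular matrix $x$ of degree $1$ such that $\kappa_{ji}=0$ for $j-i\leq m$ and the cocycles $x_{i+1,i}$ represent $\partial$.
\end{defi}

This is the language of matric Massey products~\cite{May} and twisted complexes~\cite{BK}, in the Maurer--Cartan form of~\cite{BT}. Liftings of resolutions are closely related to the realization of modules studied in~\cite{BKS}.

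Liftings can be restricted to subintervals and pushed forward along maps of algebras. The cocycles $x_{i+1,i}$ of a lifting can be prescribed within their classes. Indeed, conjugating $d+x$ by $1+h$, where $h$ is triangular of degree $0$, conjugates $\kappa$ and subtracts $dh_{i+1,i}$ from $x_{i+1,i}$.

\begin{lemm}\label{dictionary}
Let $F$ be a scalar complex with cells $v_0,\ldots,v_k$ and $\partial v_i=v_{i+1}\alpha_{k-i}$.
\begin{itemize}
\item[(1)] The product $\langle\alpha_1,\ldots,\alpha_k\rangle$ is defined if and only if $F$ has a $(k-1)$-lifting. Its values are, up to sign, the classes of the entries $\kappa_{k0}$ of these liftings. It contains zero if and only if $F$ has a $k$-lifting.
\item[(2)] If the product is nontrivial and $H$ lies in degrees divisible by $g$, then $g$ divides all $|\alpha_i|$ and $k-2$.
\end{itemize}
\end{lemm}
\begin{proof}
Write $x(v_i)=\sum_j(-1)^{|v_j|}v_jc_{ji}$. The equation $\kappa_{li}=0$ reads $dc_{li}=\sum_j(-1)^{|c_{lj}|}c_{lj}c_{ji}$. These are the equations of a defining system for the classes $\pm\alpha_i$, which proves (1).

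If some $\alpha_i$ is zero, then $F$ is a direct sum of two shorter complexes. The two diagonal blocks of a $(k-1)$-lifting then form a $k$-lifting. So in (2) all $\alpha_i$ are nonzero. So are the values of the product, and their degree is $\sum|\alpha_i|-k+2$.
\end{proof}

By naturality, a nontrivial product in a retract of a space pulls back to a nontrivial product in that space.

\begin{rema}
We allow all defining systems. For moment-angle manifolds and $k\geq4$ this is more demanding than allowing only multihomogeneous ones. Consider the $4$-fold product of the classes $[v_iu_{4+i}]$ for the polytope $Q^4$, in the notation of~\cite[\S5]{BL}. In a multihomogeneous defining system, add $\lambda v_1u_5u_6u_7$ to the entry for the first two classes, and $v_8u_2u_3u_4$ to the entry for the last two. Monomials with overlapping supports multiply to zero, so this is again a defining system. Its value changes by $\pm\lambda[v_1v_8u_2\cdots u_7]$. This class spans the relevant multigraded component, so the full product contains zero. A similar cancellation is used in~\cite{MSZ}.
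\end{rema}

We finish with the basic tool for extending liftings.

\begin{lemm}\label{extend}
Let $F$ be a complex on $[a,b]$ with $b-a\geq m+1$.
\begin{itemize}
\item[(1)] Suppose that for each cell $v$ in position $a$, the complex $F$ is exact in degree $|v|+2$ at the positions $a+3,\ldots,a+m$. Then every $m$-lifting of $F_{[a+1,b]}$ extends to $F$.
\item[(2)] Suppose that for each cell $w$ in position $b$, the complex $\Hom_H(F,H)$ is exact in degree $2-|w|$ at the positions $b-m,\ldots,b-3$. Then every $m$-lifting of $F_{[a,b-1]}$ extends to $F$. Here $a=-\infty$ is allowed.
\end{itemize}
\end{lemm}
\begin{proof}
(1) Choose a cocycle $x_{a+1,a}$ representing $\partial$. As $\partial^2=0$, we can choose $x_{a+2,a}$ with $\kappa_{a+2,a}=0$. Set the other new entries to zero.

Suppose that $3\leq r\leq m$ and $\kappa_{ja}=0$ for $j<a+r$. The components $(a+r,a)$ and $(a+r+1,a)$ of~\eqref{bianchi} give
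$$
d\kappa_{a+r,a}=0,\qquad d\kappa_{a+r+1,a}=-x_{a+r+1,a+r}\,\kappa_{a+r,a}.
$$
Thus $\partial[\kappa_{a+r,a}]=0$. By exactness, $[\kappa_{a+r,a}]=\partial[z]$ for a cocycle $z\colon V_a\otimes A\to V_{a+r-1}\otimes A$ of degree $1$. Subtract $z$ from $x_{a+r-1,a}$. This preserves $x_{a+1,a}$ and the equations already solved, and makes $\kappa_{a+r,a}$ a coboundary. A choice of $x_{a+r,a}$ then makes it zero.

(2) The argument is symmetric. At step $r$, identity~\eqref{bianchi} gives $[\kappa_{b,b-r}]\partial=0$. Hence $[\kappa_{b,b-r}]=[z]\partial$, and we subtract $z$ from $x_{b,b-r+1}$ and choose $x_{b,b-r}$.
\end{proof}

\section{From complexes to ordinary Massey products}\label{secscalar}

In this section and the next, $X$, $Y$ and $g$ are as in Theorem~\ref{orders}, and ``admissible'' means $g$-admissible. Let $A$ be the minimal model of $X$, let $R=H^*(X)$, and let $\rho$ be the top degree of $R$. Let $B_N$ be the $N$-th tensor power of the minimal model of $Y$.

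\begin{theo}\label{scalar}
Let $k\geq3$. Suppose that a bounded admissible complex over $A$ has a $(k-1)$-lifting but no $k$-lifting. Then for some $N$ there is a nontrivial product $\langle\alpha_1,\ldots,\alpha_k\rangle$ in $H^*(B_N\otimes A)$ with all $|\alpha_i|\geq2$.

Moreover, we can arrange that the cocycle $\omega$ of some defining system is killed by the projection $B_N\otimes A\to A$, and that $|\omega|$ exceeds any given number.
\end{theo}

We first move the obstruction into an exact complex. We then continue that complex to the right, one cell at a time, keeping it exact in a range of degrees.

For a complex $G$ over $B_N\otimes A$ put $\overline G=G/GR^+$. If $G$ occupies the positions $(-\infty,j]$, we call it \emph{$c$-exact} when $\overline G$ is exact in all degrees $\leq c$ at all positions $<j$.

\begin{lemm}\label{exactify}
Under the hypothesis of Theorem~\ref{scalar}, for some $N$ there is an admissible complex $G$ over $B_N\otimes A$ on $(-\infty,0]$ with the following properties. It is $c$-exact for every $c$, it has a $(k-1)$-lifting, and $G_{[-k,0]}$ has no $k$-lifting.
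\end{lemm}
\begin{proof}
Let $F$ be the given complex and $x$ its $(k-1)$-lifting. Shifting positions by a multiple of $g$ and adding zero terms, we may assume that $F$ occupies $[0,\ell]$. Let the degrees of its cells lie in $[p_-,p_+]$. Put $q=p_+-p_-+3$, and choose $N$ with $e=N\dim Y\geq2q$. Write $B=B_N$, $E=H^*(B)$ and $S=E\otimes R$.

Let $P$ be the minimal free resolution of the $E$-module $E/E^{\geq q}$. We place it in the positions $\leq0$ and grade it so that $\partial$ has degree $1$. It is admissible. It has a single cell in position $0$, of degree $0$, and by minimality all its other cells have degree at least $q-1$.

The module $E/E^{\geq q}$ is the cohomology of the differential $B$-module $B/(C\oplus B^{\geq q})$, where $C$ is a complement to the cocycles in $B^{q-1}$. Every free resolution of the cohomology of a differential module is the $E_1$-term of a filtered semifree resolution of that module~\cite[Proposition 20.11]{FHT}. Hence $P$ has a lifting $y$ with $\kappa(y)=0$.

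Consider the admissible complex $G=P\otimes F$ on $(-\infty,\ell]$. The matrix $y\otimes1+1\otimes x$ has curvature $1\otimes\kappa(x)$, so it is a $(k-1)$-lifting. By the K\"unneth formula, $\overline G=P\otimes(F/FR^+)$ is exact at all negative positions. We claim that $G_{[-k,0]}$ has no $k$-lifting. The part of $G$ in the positions $\leq0$ is then the required complex.

By Poincar\'e duality, $E$ is an injective $E$-module. So the cohomology of $\Hom_E(P,E)$ is the annihilator of $E^{\geq q}$, which lies in degrees $>e-q$. Therefore
$$
\Hom_S(G,S)=\Hom_E(P,E)\otimes\Hom_R(F,R)
$$
is exact at every position in all degrees $\leq e-q-p_+$. Every cell $w$ of $G$ satisfies $2-|w|\leq2-p_-\leq e-q-p_+$. By Lemma~\ref{extend}(2), a $k$-lifting of $G_{[-k,0]}$ would extend to a $k$-lifting $z$ of $G_{[-k,\ell]}$.

The cells of $P_0\otimes F$ have degrees $\leq p_+$. All other cells have degrees $\geq p_-+q-1=p_++2$. By~\eqref{degree}, the operator $d+z$ preserves the submodule generated by the cells of $P_0\otimes F$, so $z$ restricts to a $k$-lifting of $E\otimes F$. The augmentation of $B$ turns this into a $k$-lifting of $F$, a contradiction.
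\end{proof}

\begin{lemm}\label{independent}
Let $b\geq0$ and $n_1\equiv\cdots\equiv n_t\pmod g$ be integers. For every sufficiently negative $n\equiv n_1\pmod g$ there are $N$ and classes $f_s\in H^{n_s-n}(Y^N)$ with the following property: if $h_s\in H^{\leq b}(Y^N)$ and $\sum_sf_sh_s=0$, then all $h_s$ are zero.
\end{lemm}
\begin{proof}
Fix a homogeneous basis of $H^*(Y)$ containing $1$. Call tensor products of basis elements \emph{monomials}. The \emph{support} of a monomial is the set of factors where it differs from $1$. Every large multiple of $g$ is a sum of degrees of basis elements, so it is the degree of a monomial with support of size $>b$. For large $N$ we can therefore choose monomials $\mu_{s0},\ldots,\mu_{sb}$ of degree $n_s-n$, for all $s$, whose supports are pairwise disjoint and of size $>b$. Put $f_s=\sum_a\mu_{sa}$.

Suppose that a monomial $\beta$ occurs in $h_s$. Its support has size $\leq b$, so it misses the support $I$ of some $\mu_{sa}$. If $(s',a')\neq(s,a)$, then each monomial of $\mu_{s'a'}h_{s'}$ has at most $b$ nonunit factors in $I$, and so differs from $\pm\mu_{sa}\beta$. In $\mu_{sa}h_s$, a monomial of $h_s$ whose support meets $I$ raises the degree in the factors $I$. Hence the coefficient of $\mu_{sa}\beta$ in $\sum f_sh_s$ is, up to sign, the coefficient of $\beta$ in $h_s$. It is nonzero.
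\end{proof}

\begin{lemm}\label{onecell}
Let $G$ be an admissible $c$-exact complex over $B_N\otimes A$ on $(-\infty,j]$ with an $m$-lifting $x$. After tensoring with some $B_{N'}$, we can add a single cell $v$ in position $j+1$ so that the new complex is admissible and $(c-\rho)$-exact, and $x$ extends to an $m$-lifting of it. The new entries lie in the ideal generated by $B_{N'}^+$, and $|v|$ can be taken below any given number.
\end{lemm}
\begin{proof}
Write $E=H^*(Y^N)$, $e=N\dim Y$ and $S=E\otimes R$. Let $I$ be $R$ or $R^+$. Filtering $I$ by degree gives a finite filtration of $\Hom_R(G,I)$ with quotients $\Hom_\Bbbk(\overline G,I^p)$, $p\leq\rho$. Thus
\begin{equation}\label{coexact}
\Hom_R(G,I)\text{ is exact in degrees }\geq\rho-c\text{ at the positions }<j.
\end{equation}
By Poincar\'e duality, composition with integration over $Y^N$ is an isomorphism of complexes
\begin{equation}\label{duality}
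\Hom_S(G,S)\longrightarrow\Hom_R(G,R)
\end{equation}
which lowers degrees by $e$.

We first add several cells. Let $\xi\in\overline G_j$ have degree $p\leq c-\rho$, and suppose that it is not a boundary. Choose a functional $\lambda\colon\overline G_j\to\Bbbk$ of degree $-p$ that vanishes on boundaries but not on $\xi$. Lift it to an $R$-linear map $\tilde\lambda\colon G_j\to R$. Then $\tilde\lambda\partial$ is a cocycle of degree $1-p$ in $\Hom_R(G_{j-1},R^+)$. By~\eqref{coexact} it equals $\mu\partial$ for some $\mu\in\Hom_R(G_j,R^+)$. Under~\eqref{duality}, the map $\tilde\lambda-\mu$ corresponds to an $S$-linear map $u\colon G_j\to S$ of degree $e-p$. We have $u\partial=0$, and the reduction $\overline u\colon\overline G_j\to E$ does not vanish on $\xi$.

Since $\overline G_j$ is finite-dimensional, we can choose finitely many such maps $u_s$, of degrees $e-p_s$ with $p_s\leq c-\rho$ and $p_s\equiv j\pmod g$, so that in degrees $\leq c-\rho$ the common kernel of the $\overline u_s$ consists of boundaries. Add cells $w_s$ of degree $1-e+p_s$ in position $j+1$, and put $\partial=\sum_sw_su_s$ on $G_j$. The resulting complex is admissible and $(c-\rho)$-exact. We have $2-|w_s|-e=1-p_s\geq\rho-c$. By~\eqref{coexact}, \eqref{duality} and Lemma~\ref{extend}(2), the lifting $x$ extends to this complex.

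We now replace the cells $w_s$ by one cell. Apply Lemma~\ref{independent} with $n_s=|w_s|$ and with $b\geq c-\rho+1-|w_s|$ for all $s$. Represent the resulting classes by cocycles $f_s\in B_{N'}^+$, and let $v$ be a cell of degree $n\equiv j+1\pmod g$. Tensoring with $B_{N'}$ preserves $(c-\rho)$-exactness. The map $f\colon w_s\mapsto vf_s$ has degree $0$ and commutes with $d$. Replacing each $x_{j+1,i}$ by $fx_{j+1,i}$ replaces $\kappa_{j+1,i}$ by $f\kappa_{j+1,i}$, so we still have an $m$-lifting. By Lemma~\ref{independent}, the map induced by $f$ on cohomology modulo $R^+$ is injective in degrees $\leq c-\rho+1$. Hence the new complex is $(c-\rho)$-exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Take $G$ from Lemma~\ref{exactify}. Choose $c$ with $c\geq|v|+2$ for all cells $v$ of $G_{[-k,0]}$. Since $G$ is $(c+(k+1)\rho)$-exact, we can apply Lemma~\ref{onecell} $k+1$ times. We get a $c$-exact complex $G'$ on $(-\infty,k+1]$ with a $(k-1)$-lifting, such that $G'_{[1,k+1]}$ is scalar. Filtering by the submodules $G'R^{\geq p}$ shows that $G'$ itself is exact in degrees $\leq c$ at the positions $\leq k$.

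Suppose that $G'_{[1,k+1]}$ has a $k$-lifting. By Lemma~\ref{extend}(1) it extends successively to the positions $0,-1,\ldots,-k$. Restrict the result to $[-k,0]$ and apply the augmentations of the algebras $B_{N'}$ added in Lemma~\ref{onecell}. This gives a $k$-lifting of $G_{[-k,0]}$, a contradiction.

By Lemma~\ref{dictionary}, the complex $G'_{[1,k+1]}$ defines a nontrivial $k$-fold product. The remaining assertions follow from the last sentence of Lemma~\ref{onecell}: we choose the degrees of the new cells to be strictly decreasing, with the last one sufficiently negative.
\end{proof}

\section{Raising the order of a Massey product}\label{secraise}

The next construction uses two nontrivial products to force two scalar entries of a lifting to be nonzero. The product of these scalars is the new obstruction.

\begin{prop}\label{glue}
Suppose that some $Y^N\times X$ has a nontrivial $k$-fold Massey product. Then over some $B_{N'}\otimes A$ there is a bounded admissible complex with a $(k+g-1)$-lifting but no $(k+g)$-lifting.
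\end{prop}
\begin{proof}
We may replace $X$ by $Y^N\times X$. By Lemma~\ref{dictionary}, the given product comes from an admissible scalar complex, and $g$ divides $k-2$. In particular, $g+1<k$.

Apply Theorem~\ref{scalar} twice. We get nontrivial $k$-fold products over $B\otimes A$ and $B'\otimes A$, where $B$ and $B'$ are models of powers of $Y$, with cocycles $\omega$ and $\omega'$ such that $|\omega'|>|\omega|$. We work over $B\otimes B'\otimes A$. Let $\pi$ and $\pi'$ be its projections onto $B\otimes A$ and $B'\otimes A$. Then $\pi'(\omega)=0$.

Represent the two products by scalar complexes with $(k-1)$-liftings $x$ and $y$. The first has cells $v_i$ in the positions $i$, and the second has cells $w_i$ in the positions $g+i$, where $0\leq i\leq k$. We normalize degrees and signs so that
\begin{gather*}
0=|v_0|>|v_1|>\cdots>|v_k|,\qquad |w_0|>\cdots>|w_{k-1}|>|w_k|=2,\\
(d+x)^2v_0=v_k\omega,\qquad(d+y)^2w_0=w_k\omega'.
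\end{gather*}
Add two cells $t,t'$ in position $g+1$, with $|t|=1$ and $|t'|=|\omega'|-|\omega|+1\geq2$. Define an operator $\nabla=d+z$ of degree $1$ by
\begin{align*}
\nabla v_0&=xv_0+t,&\nabla w_0&=yw_0-t\omega'+t'\omega,\\
\nabla v_i&=xv_i\quad(i>0),&\nabla w_i&=yw_i\quad(i>0),\\
\nabla t&=w_k-v_k\omega,&\nabla t'&=-(-1)^{|\omega||\omega'|}v_k\omega'.
\end{align*}
The matrix $z$ is triangular. We have $\nabla^2v_0=w_k$ and
$$
\nabla^2w_0=w_k\omega'-(w_k-v_k\omega)\omega'-v_k\omega\omega'=0.
$$
On the other cells $\nabla^2$ is clearly zero. The positions of $v_0$ and $w_k$ differ by $k+g$. Hence the classes of the $z_{i+1,i}$ define a complex $F$ on $[0,k+g]$, and $z$ is a $(k+g-1)$-lifting of it. This complex is admissible by Lemma~\ref{dictionary}(2).

Suppose that $\tilde z$ is a $(k+g)$-lifting of $F$, so that $\kappa(\tilde z)=0$. We may assume that $\tilde z_{i+1,i}=z_{i+1,i}$ for all $i$. Let $\lambda\in\Bbbk$ be the entry of $\tilde z$ from $v_0$ to $t$, and let $\mu\in\Bbbk$ be its entry from $t$ to $w_k$. The only cell of degree $1$ is $t$. So by~\eqref{degree} the entry of $\kappa(\tilde z)$ from $v_0$ to $w_k$ equals $\lambda\mu$. Thus $\lambda=0$ or $\mu=0$.

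Suppose that $\lambda=0$. By~\eqref{degree}, all entries from the cells $v_i$ to the cells $t,t',w_j$ vanish. So the block of $\pi(\tilde z)$ on the cells $v_i$ has zero curvature. This contradicts the nontriviality of the first product.

Suppose that $\mu=0$. By~\eqref{degree}, all entries from the cells $v_i$ and $t$ to the cells $w_j$ vanish. Among the $w_j$, only $w_0$ precedes $t'$. The entry from $w_0$ to $t'$ is $\omega$, which is killed by $\pi'$. So the block of $\pi'(\tilde z)$ on the cells $w_j$ has zero curvature. This contradicts the nontriviality of the second product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
All orders that occur are congruent to $2$ modulo $g$, by Lemma~\ref{dictionary}(2). If $k$ occurs, apply Proposition~\ref{glue}, and then Theorem~\ref{scalar} with $Y^{N'}\times X$ in place of $X$. It follows that $k+g$ occurs.
\end{proof}

\section{Formality and Massey products}\label{secformal}

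By an \emph{$A_k$-morphism} we mean maps $f_1,\ldots,f_k$ satisfying the equations of an $A_\infty$-morphism in the arities $\leq k$. The first two lemmas of this section are standard.

\begin{lemm}\label{infinity}
A space $X$ is formal if and only if $\nu(X)=\infty$.
\end{lemm}
\begin{proof}
A formal space is $A_k$-formal for all $k$. Conversely, let $\nu(X)=\infty$, and fix a minimal $A_\infty$-model $(H^+,m)$. An $A_\infty$-isomorphism from it to $(H^+,m_2)$ with $f_1=\mathrm{id}$ is a solution of a system of polynomial equations in the coordinates of $f_2,f_3,\ldots$. By uniqueness of minimal models, every finite subsystem has a solution. So the equations generate a proper ideal, and the whole system has a solution over an extension field $K$.

Thus $A^+\otimes K$ is formal as an associative algebra. In characteristic zero, a commutative differential graded algebra that is formal as an associative algebra is formal as a commutative one~\cite{Sa}. Hence $A\otimes K$ is formal. For connected algebras with cohomology of finite type, formality descends along field extensions~\cite{HS,Su}.
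\end{proof}

\begin{lemm}\label{lower}
Let $A_1,\ldots,A_r$ be the minimal models of $A_k$-formal spaces. Then every bounded complex over $A_1\otimes\cdots\otimes A_r$ has a $k$-lifting.
\end{lemm}
\begin{proof}
Regard $H_i=H^*(A_i)$ as an algebra with zero differential. After adjoining units, $A_k$-formality gives an $A_k$-morphism $H_i\to A_i$ inducing the identity. An $A_k$-morphism $f$ of differential graded algebras can be tensored with any differential graded algebra, by the formula
$$
(h_1\otimes c_1,\ldots,h_n\otimes c_n)\mapsto\pm f_n(h_1,\ldots,h_n)\otimes c_1\cdots c_n.
$$
Changing one factor at a time and composing, we get an $A_k$-morphism $\bigotimes H_i\to\bigotimes A_i$. Tensor it with $\End(\bigoplus V_i)$, and view the result as a twisting cochain $\tau$ on the bar words of length $\leq k$. The word $[\partial|\cdots|\partial]$ of length $n$ is a cycle, since $\partial^2=0$. So its image $x_n$ under $\tau$ satisfies $dx_n+\sum_ix_ix_{n-i}=0$. It raises positions by $n$. Therefore $x_1+\cdots+x_k$ is a $k$-lifting.
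\end{proof}

Now let $A$ be the minimal model of $X$ and $H=H^*(X)$. Let $\sigma$ be the automorphism $h\mapsto2^{|h|}h$ of $H$. Make $H$ an $H\otimes H$-module through the ring map $a\otimes b\mapsto\sigma(a)b$. Let $F$ be its minimal free resolution, placed in the positions $\leq0$ and graded so that $\partial$ has degree $1$. It is a $g(X)$-admissible complex over $A\otimes A$. It has a single cell $\iota$ in position $0$, of degree $0$.

\begin{prop}\label{detect}
If $F_{[-k,0]}$ has a $k$-lifting, then $X$ is $A_k$-formal.
\end{prop}
\begin{proof}
A $k$-lifting makes $U=\bigoplus_{i=-k}^0V_i\otimes A\otimes A$ a differential $A\otimes A$-module. We regard it as an $A$-bimodule, with the first factor acting on the left and the second on the right. Let $U_n$ be the sub-bimodule generated by the cells in the positions $\geq-n$. The map $a\mapsto\iota a$ embeds $A$ as a subcomplex $\iota A$ of $U_0$.

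The complex $F_{-k}\to\cdots\to F_{-1}\to F_0/\iota H\to0$ is exact except possibly at $F_{-k}$. The leading term of a cocycle in $U_s/\iota A$ is a cycle of this complex. If $s<k$, we can therefore subtract the coboundary of an element of $U_{s+1}$ to move the cocycle into $U_{s-1}/\iota A$, or to zero when $s=0$. Repeating this, we find that
\begin{equation}\label{prozero}
H^*(U_{n-1}/\iota A)\to H^*(U_n/\iota A)\quad\text{is zero for }1\leq n\leq k.
\end{equation}

Fix a minimal $A_\infty$-model $(H^+,m)$. Let $C$ be the coalgebra of words of length $\leq k$ in its bar construction. The differential of $C$ lowers length. The quasi-isomorphism to $A^+$ gives a twisting cochain $\tau\colon C\to A^+$. This means that $\delta\tau+\tau^2=0$ in the convolution algebra $(\Hom(C,A),\delta)$, over which $\Hom(C,U)$ is a bimodule. A subscript $n$ will denote restriction to words of length $n$.

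We construct $\varphi\in\Hom(C,A)$ of degree $1$ and $\psi\in\Hom(C,U)$ of degree $0$, with $\varphi_0=0$, $\psi_0=\iota$ and $\psi_n$ taking values in $U_n$, such that
$$
\Theta:=\delta\psi+\tau\psi-\psi\varphi=0\qquad\text{and}\qquad\delta\varphi+\varphi^2=0.
$$
For any $\varphi$ and $\psi$ of these degrees we have
\begin{equation}\label{theta}
\delta\Theta+\tau\Theta+\Theta\varphi=-\psi(\delta\varphi+\varphi^2).
\end{equation}
Suppose that both equations hold on words of length $<n$, and provisionally put $\varphi_n=\psi_n=0$. Then $\Theta_n$ takes values in $U_{n-1}$. By~\eqref{theta}, these values are cocycles modulo $\iota A$. By~\eqref{prozero}, we can choose $\psi_n$ with values in $U_n$, and $\varphi_n$, so that $\Theta_n+d_U\psi_n-\iota\varphi_n=0$. With this choice $\Theta$ vanishes on words of length $\leq n$. Now~\eqref{theta} gives $\iota(\delta\varphi+\varphi^2)_n=0$, which completes the induction.

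For degree reasons $\varphi$ takes values in $A^+$, so it is an $A_k$-morphism $(H^+,m)\to A^+$. The image of $F_0$ in $H^*(U_1)$ is $F_0/\partial F_{-1}$, and there $h\iota=\iota\sigma(h)$. So the equation $\Theta_1=0$ shows that $\varphi_1$ induces $\sigma$. Composing $\varphi$ with an $A_\infty$-quasi-inverse of $\tau$, we get an automorphism $\Phi$ of the differential coalgebra $C$ with linear part $\sigma$.

Suppose that the components $\Phi_2,\ldots,\Phi_{n-1}$ vanish. Conjugate $\Phi$ by the coalgebra automorphism with components $\mathrm{id}$ and $\gamma\colon(H^+)^{\otimes n}\to H^+$, where $\gamma$ has degree $1-n$. This preserves the lower components and changes $\Phi_n$ by
$$
\gamma\sigma^{\otimes n}-\sigma\gamma=(2^{n-1}-1)\sigma\gamma.
$$
So we can make $\Phi_2,\ldots,\Phi_k$ vanish in turn. The same conjugations carry $m$ to another minimal $A_\infty$-model $m'$, which satisfies $m'_n\sigma^{\otimes n}=\sigma m'_n$ for $n\leq k$. As $m'_n$ has degree $2-n$, this says that $(2^{n-2}-1)m'_n=0$. Hence $m'_3=\cdots=m'_k=0$.
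\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{tori}]
For Theorem~\ref{main} put $X=Y=M$, and for Theorem~\ref{tori} put $Y=S^1$. In both cases $g=g(Y)$ divides $g(X)$, and $\nu(Y)\geq\nu(X)=:\nu$. Consider the spaces $X\times X\times Y^N$. By Lemmas~\ref{lower} and~\ref{dictionary}, the order $k$ of a nontrivial product in any of them satisfies $k\geq\nu$ and $k\equiv2\pmod g$.

Suppose that $\nu<\infty$. The complex $F_{[-\nu,0]}$ has a $(\nu-1)$-lifting by Lemma~\ref{lower}, and no $\nu$-lifting by Proposition~\ref{detect}. Theorem~\ref{scalar}, applied to $X\times X$, shows that the order $\nu$ occurs. By Theorem~\ref{orders}, so does every $k\geq\nu$ with $k\equiv2\pmod g$. The equivalence of (1)--(3) follows from Lemma~\ref{infinity}.
\end{proof}

\section{Direct families of polytopes and graph-associahedra}

Let $P$ be a simple polytope with nerve complex $K_P$. We recall three facts~\cite{BP,BL}. First, $\Z_{P\times Q}=\Z_P\times\Z_Q$. Second, the moment-angle complex of a full subcomplex of $K_P$ is a retract of $\Z_P$. Third, if $P$ is flag, then the nerve complex of each face of $P$ is a full subcomplex of $K_P$.

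In a \emph{direct family} $\{P^n\}$ in the sense of~\cite{BL}, the polytope $P^n$ has dimension $n$, and for $r<n$ the polytope $P^r$ is a face of $P^n$ and $K_{P^r}$ is a full subcomplex of $K_{P^n}$. The family is said to have \emph{nontrivial Massey products} if $\Z_{P^n}$ has a nontrivial product whose order tends to infinity with $n$. Call the family \emph{multiplicative} if the nerve complex of every Cartesian power of a member is a full subcomplex of some $K_{P^n}$. Theorem~\ref{main} and the facts above give a complete criterion for such families.

\begin{coro}
A multiplicative direct family has nontrivial Massey products if and only if at least one of its moment-angle manifolds is not formal.
\end{coro}

For Theorem~\ref{graphs} we need one triple product. It is due to Baskakov~\cite{Ba}, and triple products over graph-associahedra were studied in~\cite{L}. We include the short verification.

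\begin{lemm}\label{triple}
The moment-angle manifolds of the associahedron $As^5$ and of the permutohedron $Pe^5$ have nontrivial triple Massey products.
\end{lemm}
\begin{proof}
Let $L$ be the flag complex on $\{1,\ldots,6\}$ whose missing edges are $\{i,i+1\}$, $1\leq i\leq5$. We compute in the model $R(L)=\Lambda[u_1,\ldots,u_6]\otimes\Bbbk[L]/(v_i^2,u_iv_i)$ of $\Z_L$, where $du_i=v_i$; see~\cite{BP,DS}. The cocycles $a_1=u_1v_2$, $a_2=v_3u_4$, $a_3=v_5u_6$ satisfy $a_1a_2=0$ and $a_2a_3=d(u_3u_4v_5u_6)$. So their triple product contains $\pm[u_1v_2u_3u_4v_5u_6]$.

This class corresponds to the class in $H^1(L)$ dual to the edge $\{2,5\}$, which is nonzero on the cycle $2,5,1,4$. The indeterminacy of this triple product is a multigraded subspace. It is zero in the multidegree of our class, because the full subcomplexes on $\{1,2,3,4\}$ and $\{3,4,5,6\}$ are paths. So the product is nontrivial.

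It remains to find $L$ as a full subcomplex of the two flag nerve complexes. The facets of $As^5$ correspond to the diagonals of an octagon, and two facets meet when the diagonals do not cross. Take the diagonals $\{i,i+2\}$, $1\leq i\leq6$. The facets of $Pe^5$ correspond to the nonempty proper subsets of $\{1,\ldots,6\}$, and two facets meet when the subsets are nested. Take the subsets $\{i\}\cup\{j:1\leq j\leq i-2\}$, $1\leq i\leq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
By Lemma~\ref{triple} and Theorem~\ref{main}, both $\Z_{As^5}$ and $\Z_{Pe^5}$ have $\nu=3$ and $g=1$. So for some $N$ the $N$-th power of each has nontrivial products of all orders $3,\ldots,k$.

The polytope $P_\Gamma$ is flag. Its facets are the products $P_{\Gamma|_S}\times P_{\Gamma/S}$, where $S$ is a proper set of vertices inducing a connected subgraph $\Gamma|_S$, and $\Gamma/S$ is obtained by deleting $S$ and joining all its neighbours pairwise~\cite{CD}. A path and a complete graph on $m$ vertices give $As^{m-1}$ and $Pe^{m-1}$. Splitting off six vertices at a time, we see that $(As^5)^N$ is a face of $As^{6N-1}$ and that $(Pe^5)^N$ is a face of $Pe^{6N-1}$.

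Only finitely many connected graphs have bounded degree and bounded diameter. So every sufficiently large connected graph $\Gamma$ has an induced path on $6N$ vertices or a vertex $v$ of degree at least $6N$. In the first case $As^{6N-1}$ is a face of $P_\Gamma$. In the second case $\Gamma/\{v\}$ contains a complete graph on $6N$ vertices, so $Pe^{6N-1}$ is a face of $P_\Gamma$. Hence $(\Z_{As^5})^N$ or $(\Z_{Pe^5})^N$ is a retract of $\Z_{P_\Gamma}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I.~K.~Babenko, I.~A.~Taimanov, \emph{Massey products in symplectic manifolds}, Sb. Math. 191 (2000); arXiv:math/9911132.

\bibitem{Ba} I.~V.~Baskakov, \emph{Massey triple products in the cohomology of moment-angle complexes}, Russian Math. Surveys 58 (2003).

\bibitem{BKS} D.~Benson, H.~Krause, S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004).

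\bibitem{BK} A.~I.~Bondal, M.~M.~Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990).

\bibitem{BL} V.~Buchstaber, I.~Limonchenko, \emph{Direct families of polytopes with nontrivial Massey products}, arXiv:1811.02221.

\bibitem{BL2} V.~Buchstaber, I.~Limonchenko, \emph{Massey products, toric topology and combinatorics of polytopes}, Izv. Math. 83 (2019); arXiv:1912.12705.

\bibitem{BP} V.~Buchstaber, T.~Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{CD} M.~Carr, S.~Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006).

\bibitem{CN} D.~Crowley, J.~Nordstr\"om, \emph{The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020).

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

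\bibitem{DS} G.~Denham, A.~Suciu, \emph{Moment-angle complexes, monomial ideals, and Massey products}, Pure Appl. Math. Q. 3 (2007).

\bibitem{DH} G.~Drummond-Cole, G.~Horel, \emph{Homotopy transfer and formality}, Ann. Inst. Fourier 71 (2021).

\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational Homotopy Theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{FMM} O.~Flynn-Connolly, J.~M.~Moreno-Fern\'andez, F.~Muro, \emph{Determinant Massey products}, arXiv:2611.25690.

\bibitem{GL} J.~Grbi\'c, A.~Linton, \emph{Non-trivial higher Massey products in moment-angle complexes}, Adv. Math. 387 (2021); arXiv:1911.07083.

\bibitem{HS} S.~Halperin, J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979).

\bibitem{Ka} T.~V.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35 (1980).

\bibitem{Ke} B.~Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001).

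\bibitem{L} I.~Limonchenko, \emph{Topology of moment-angle manifolds arising from flag nestohedra}, Chinese Ann. Math. Ser. B 38 (2017).

\bibitem{May} J.~P.~May, \emph{Matric Massey products}, J. Algebra 12 (1969).

\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig, L.~Zoller, \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.

\bibitem{Sa} B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\end{thebibliography}

\end{document}
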